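# Exact conditions for the invariance principle for heavy-tailed moving averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe and McCormick proved that kernel-weighted sums of i.i.d. variables in an $\alpha$-stable domain of attraction converge uniformly to a stable convolution, provided the kernels satisfy a Hölder-type condition. We replace this by necessary and sufficient conditions. For the cell averages of a continuous kernel, the invariance principle holds as soon as the limit process has continuous paths, under a mild condition on the tail of the innovations, and this tail condition is necessary. For arbitrary weights, we determine exactly when the invariance principle for one innovation law implies it for another. We also characterize the weights for which it holds throughout the domain of attraction.

## 1. Introduction and results

### 1.1 Setting

For $0<\alpha<2$, let $\mathcal D_\alpha$ be the set of laws in the domain of attraction of an $\alpha$-stable law. Let $X,X_1,X_2,\dots$ be i.i.d. with law $F\in\mathcal D_\alpha$. Then $H(x)=\mathbb P(|X|>x)=x^{-\alpha}\ell(x)$ with $\ell$ slowly varying. Put
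$$a_n=\inf\{x:H(x)\le 1/n\},\qquad b_n=\mathbb E[X;|X|\le a_n].$$
The processes $L_n(t)=a_n^{-1}\sum_{i\le nt}(X_i-b_n)$ converge to a stable Lévy process $L$. The centering used in [1] differs from ours only by changing the drift of $L$.

Let $C_0$ be the set of continuous $k:[0,1]\to\mathbb R$ with $k(0)=0$. An *array* is a family $w=(w_{n,j})_{0\le j<n}$ such that $\max_j|w_{n,j}-k(j/n)|\to0$ for some $k\in C_0$. Weights and kernels vanish at negative arguments. The basic example is the array $\bar k$ of cell averages,
$$\bar k_{n,j}=n\int_{j/n}^{(j+1)/n}k(s)\,ds .$$
For $0\le t\le1$ set
$$S_n(t)=\frac1{a_n}\sum_{i=1}^n w_{n,\lfloor nt\rfloor-i}(X_i-b_n),\qquad Y_k(t)=\int_0^tk(t-s)\,dL(s).$$

We say that **IP$(F,w)$** holds if $Y_k$ has a continuous version and $S_n\Rightarrow Y_k$ in $D[0,1]$. Equivalently, the polygonal interpolations of $S_n$ converge in law to $Y_k$ in $C[0,1]$. Throughout, $\|\cdot\|$ is the supremum norm.

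### 1.2 Previous results

The main theorem of Barbe and McCormick [1, Theorem 1.1] gives IP$(F,w)$ for every $F\in\mathcal D_\alpha$ under the following assumptions. First, $w_{n,0}=0$. Second, for some even $r$, some $c,\varepsilon>0$ and all large $n$,
$$\frac1n\sum_{j<n}|w_{n,j}-w_{n,j-h}|^r\le c\,(h/n)^{1+\varepsilon},\qquad 1\le h<n.\tag{1}$$
Third, $k$ satisfies the continuous analogue of (1).

Finite-dimensional convergence is classical [2, 14]. The functional limit theorems of [3, 5, 20] concern summable or regularly varying filters and their tempered versions. General theorems in $D[0,1]$, such as that of Roueff and Soulier [19], assume that the small summands are uniformly negligible, which is the point at issue here.

Sufficient conditions of entropy type for the continuity of stable processes, and for attraction to them, go back to Marcus and Pisier [17]. See [18, 13] for the continuity of moving averages. For $\alpha\ge1$, continuity of $k$ does not imply continuity of $Y_k$ (Kwapień, Marcus and Rosiński [15]). Bednorz and Martynek [6] characterized suprema of symmetric infinitely divisible processes. These last two results concern the limit process, not its discrete approximations.

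### 1.3 New results

Define
$$T_n^F(v)=nH(a_nv),\qquad I_n^F(u)=\int_u^1T_n^F(v)\,dv .$$
For $F\in\mathcal D_\alpha$ and $G\in\mathcal D_\beta$, write $F\preceq G$ if
$$\limsup_{n\to\infty}\ \sup_{1/\log n\le u\le1/2}\ \frac{I_n^F(u)}{I_n^G(u)}<\infty .$$
Let $\Pi_\beta$ be the symmetric Pareto law with $H(x)=\min(1,x^{-\beta})$. For this law $T_n(v)=\min(n,v^{-\beta})$.

**Theorem 1 (no regularity of the kernel is needed).** Let $F\in\mathcal D_\alpha$.

(a) If $F\preceq\Pi_\alpha$, then for every $k\in C_0$, IP$(F,\bar k)$ holds if and only if $Y_k$ has a continuous version.

(b) If $F\not\preceq\Pi_\alpha$, there is $k\in C_0$ such that $Y_k$ has a continuous version but, for the array $\bar k$, the sequence $\|S_n\|$ is not even bounded in probability.

The condition $F\preceq\Pi_\alpha$ always holds for $\alpha<1$. For $1<\alpha<2$ it is equivalent to
$$\limsup_{x\to\infty}\ \sup_{1\le\lambda\le\log x}\frac{\ell(x/\lambda)}{\ell(x)}<\infty,\tag{2}$$
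and for $\alpha=1$ it follows from (2). These facts are checked in Section 2. Here are some examples.

- If $\ell$ tends to a positive constant, or $\ell(x)=(\log x)^c$, or $\ell(x)=\exp(c(\log x)^\gamma)$ with $0<\gamma<1$, then $F\preceq\Pi_\alpha\preceq F$.
- If $\alpha\ge1$ and $\ell(x)=\exp(-\log x/(\log\log x)^\gamma)$ with $\gamma>0$, then $F\preceq\Pi_\alpha$ exactly when $\gamma\ge1$.

**Theorem 2 (arbitrary weights).** Let $F\in\mathcal D_\alpha$ and $G\in\mathcal D_\beta$. The implication IP$(G,w)\Rightarrow$ IP$(F,w)$ holds for all arrays $w$ if and only if $F\preceq G$.

Moreover, put $k_n(s)=w_{n,\lfloor ns\rfloor}$ and consider the condition
$$Y_k\text{ has a continuous version, and }\max_{p\le n}|Y_{k_n}(p/n)-Y_k(p/n)|\to0\text{ in probability}.\tag{3}$$
Condition (3) is sufficient for IP$(F,w)$ if $F\preceq\Pi_\alpha$, and necessary if $\Pi_\alpha\preceq F$.

The theorem of [1] imposes a condition on the weights alone and concludes for every $F$. Its optimal form is the following.

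**Theorem 3 (the whole domain of attraction).** IP$(F,w)$ holds for every $F\in\mathcal D_\alpha$ if and only if IP$(\Pi_\beta,w)$ holds for some $\beta\in(\alpha,2)$. If $\alpha<1$, this is the case for every array.

By Theorem 1, for $w=\bar k$ this says that the convolution of $k$ with symmetric $\beta$-stable noise is continuous for some $\beta>\alpha$.

We also give a criterion that can be read off the weights. Let $N_n(\rho)$ be the least number of intervals into which $\{0,\dots,n-1\}$ can be cut so that $w_{n,\cdot}$ oscillates by at most $\rho$ on each. Put $\psi_1(x)=\log x$, and $\psi_\beta(x)=x^{1-1/\beta}$ for $\beta>1$.

**Theorem 4 (explicit criterion).** Let $1\le\beta<2$ and suppose that
$$\lim_{\delta\to0}\limsup_{n\to\infty}\int_0^\delta\psi_\beta\big(e+\log N_n(\rho)\big)\,d\rho=0.\tag{4}$$
Then IP$(F,w)$ holds for all $F\in\mathcal D_\alpha$ with $\alpha<\beta$, and for all $F\in\mathcal D_\beta$ with $F\preceq\Pi_\beta$.

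In particular, for $\alpha\ge1$ it holds for all $F\in\mathcal D_\alpha$ in each of these cases:

(i) for some $\theta>1-1/\alpha$, $\ |w_{n,j}-w_{n,j'}|\le C\big(\log(en/|j-j'|)\big)^{-\theta}$ for $j\ne j'$;

(ii) the rows have uniformly bounded $r$-variation for some $r<\infty$ (for instance, they are monotone);

(iii) condition (1) holds.

For $\alpha>1$, assertion (i) is false for every $\theta\in(0,1-1/\alpha)$.

Case (iii) recovers the theorem of [1]. Section 7 also extends the other two main results of [1].

To my knowledge Theorems 1–3 are new. Their sufficiency parts rest on a comparison inequality (Lemma 7) that needs the convex order only above the scale $1/\log n$. Their necessity parts rest on explicit counterexamples. The sufficiency in Theorem 4 uses standard chaining, and logarithmic moduli like that in (i) are familiar from [17, 18].

## 2. Preliminaries

### 2.1 Regular variation

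Constants $C$ may depend on the laws involved, and $n$ is always large. The uniform convergence theorem, Potter's bounds and Karamata's theorem [8] give $T_n(v)\to v^{-\alpha}$ locally uniformly on $(0,\infty)$, and
$$T_n(v/2)\le CT_n(v),\qquad\int_0^vsT_n(s)\,ds\le Cv^2T_n(v)\qquad(v>0),\tag{5}$$
$$T_n(v)\le C_\gamma v^{-\gamma}\qquad(0<v\le1,\ \gamma>\alpha).\tag{6}$$
When $a_nv$ is bounded, (5) is trivial and (6) follows from $n\le Ca_n^\gamma$. By (5), for $u\le1/2$,
$$uT_n(u)\le C\int_u^{2u}T_n\le CI_n(u),\qquad I_n(u/2)\le CI_n(u).\tag{7}$$
Also $T_{n'}\asymp T_n$ uniformly for $n\le n'\le2n$.

We have $T_n(v)\sim v^{-\alpha}\ell(a_nv)/\ell(a_n)$, $\ a_{n+1}\sim a_n$ and $\log a_n\sim\alpha^{-1}\log n$. So (2) says that $T_n(v)\le Cv^{-\alpha}$ on $[1/\log n,1]$, which implies $F\preceq\Pi_\alpha$. For $\alpha>1$ the converse follows from (7). For $\alpha<1$, $I_n$ is bounded by (6), so $F\preceq\Pi_\alpha$.

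### 2.2 Standard inequalities

Let $\sigma_i$ be independent uniform signs. We use the contraction principle and the following facts; see [9, 16]. First,
$$\mathbb E\max_{p\le N}\Big|\sum_ic_{pi}\sigma_i\Big|\le\sqrt{2\log 2N}\,\max_p\Big(\sum_ic_{pi}^2\Big)^{1/2}.\tag{8}$$
Next, let $Z=\max_p|\sum_ic_{pi}x_i|$ with independent $x_i$ and $|c_{pi}|\le c$. The Efron–Stein inequality gives
$$\operatorname{Var}Z\le c^2\sum_i\operatorname{Var}x_i.\tag{9}$$
By Chebyshev's inequality, $\mathbb P(Z>y)\le1/2$ implies $\mathbb EZ\le y+2\sqrt{\operatorname{Var}Z}$.

Finally, for a countable family $(Z_\tau)$ and an independent copy $(Z'_\tau)$,
$$\mathbb P\Big(\sup_\tau|Z_\tau|>2y\Big)\,\inf_\tau\mathbb P(|Z_\tau|\le y)\le\mathbb P\Big(\sup_\tau|Z_\tau-Z'_\tau|>y\Big).\tag{10}$$

### 2.3 Two reductions

Let $\omega(x,\delta)=\sup_{|t-s|\le\delta}|x(t)-x(s)|$. Call a sequence of processes $Z_n$ *equicontinuous* if
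$$\lim_{\delta\to0}\limsup_n\mathbb P(\omega(Z_n,\delta)>\eta)=0\quad\text{for all }\eta>0.$$
Let $\tilde F$ be the law of $X_1-X_2$.

**Lemma 5.** The following are equivalent: IP$(F,w)$; equicontinuity of $(S_n)$; IP$(\tilde F,w)$. Moreover $F\preceq\tilde F\preceq F$.

*Proof.* Let $\varphi_n$ be the characteristic function of $(X-b_n)/a_n$. Then $n\log\varphi_n$ converges locally uniformly to the Lévy exponent $\Psi$ of $L$. So, uniformly over bounded coefficients $c_j$,
$$\mathbb E\exp\Big(\mathrm i\sum_{j\le n}c_j\frac{X_j-b_n}{a_n}\Big)=\exp\Big(\frac1n\sum_{j\le n}\Psi(c_j)+o(1)\Big).$$
Hence the finite-dimensional laws of $(S_n,L_n)$ converge to those of $(Y_k,L)$. This gives the first equivalence [7, Theorem 15.5].

The same formula shows that
$$\lim_{\delta\to0}\limsup_n\sup_{|t-s|\le\delta}\mathbb P(|S_n(t)-S_n(s)|>\eta)=0.$$
By (10) applied to increments, $(S_n)$ is equicontinuous if and only if $(S_n-S'_n)$ is, where $S_n'$ is an independent copy.

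Finally, $\mathbb P(|X_1-X_2|>x)\sim2H(x)$. So the quantities attached to $\tilde F$ satisfy $\tilde a_n\sim2^{1/\alpha}a_n$ and $\tilde T_n\asymp T_n$, and $S_n-S'_n$ has the law of $(\tilde a_n/a_n)\tilde S_n$. ∎

For a row $z=(z_0,\dots,z_{n-1})$ and $x\in\mathbb R^n$, put
$$|x|_z=\max_{1\le p\le n}\Big|\sum_iz_{p-i}x_i\Big|.$$
Write $w_n$ for the $n$th row of $w$, and define
$$\xi_i^\varepsilon=\frac{X_i}{a_n}1_{\{|X_i|\le\varepsilon a_n\}},\qquad R_n^F(\varepsilon)=\mathbb E|\xi^\varepsilon|_{w_n},\qquad\Theta_n(\varepsilon)=\sum_{i\le n}\frac{|X_i|}{a_n}1_{\{|X_i|>\varepsilon a_n\}}.$$
For fixed $\varepsilon$, $\Theta_n(\varepsilon)$ is bounded in probability, since both its number of nonzero terms and its largest term are. By (5),
$$n\,\mathbb E(\xi_1^\varepsilon)^2\le C\varepsilon^2T_n(\varepsilon).\tag{11}$$

**Lemma 6.** For symmetric $F$, IP$(F,w)$ is equivalent to
$$\lim_{\varepsilon\to0}\limsup_nR_n^F(\varepsilon)=0.\tag{12}$$

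*Proof.* Write $S_n=U_n+V_n$, where $U_n$ is built from $\xi^\varepsilon$. Then
$$\omega(V_n,\delta)\le\big(\omega(k,\delta+1/n)+o(1)\big)\Theta_n(\varepsilon),$$
so $(V_n)$ is equicontinuous for each $\varepsilon$. As $\mathbb E\|U_n\|=R_n^F(\varepsilon)$, (12) implies that $(S_n)$ is equicontinuous.

Conversely, $U_n-V_n$ has the law of $S_n$ by symmetry. Applying Chebyshev's inequality on a grid of mesh $\delta$, we get
$$\mathbb P(\|U_n\|>2\eta)\le2\,\mathbb P(\omega(S_n,\delta)>\eta)+C\delta^{-1}\eta^{-2}\varepsilon^2T_n(\varepsilon).$$
If $(S_n)$ is equicontinuous, the right side is at most $1/2$ on taking $\delta$ small, then $\varepsilon$ small, then $n$ large. By (9) and (11), $\limsup_nR_n^F(\varepsilon)\le2\eta+C\varepsilon^{1-\alpha/2}$ for all small $\varepsilon$. ∎

If $\alpha<\gamma<1$, then $R_n^F(\varepsilon)\le\|w_n\|\int_0^\varepsilon T_n\le C\varepsilon^{1-\gamma}$. So **for $\alpha<1$, IP$(F,w)$ holds for every array.**

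## 3. The comparison inequality

For a random variable $\xi$, put $\pi_\xi(s)=\mathbb E(|\xi|-s)_+$. For symmetric variables, $\pi_\xi\le\pi_\zeta$ on $[0,\infty)$ is the convex order. The next lemma shows that, for a maximum of finitely many sums, a single integrated inequality suffices near $0$.

The proof uses Lindeberg's replacement method for the soft maximum, as in [10, 11]. It also uses the bound of the third derivative of that function by its second derivative, in the spirit of Bach [4].

**Lemma 7.** Let $\|x\|_c=\max_{p\le N}|\sum_{i\le n}c_{pi}x_i|$, where $|c_{pi}|\le1$. Let $\xi_i$ and $\zeta_i$ be i.i.d. copies of bounded symmetric variables $\xi$ and $\zeta$. Suppose that for some $u>0$,
$$\pi_\xi(s)\le\pi_\zeta(s)\quad(s\ge u),\qquad e^2\int_0^u\pi_\xi\le\int_0^u\pi_\zeta .$$
Then $\mathbb E\|(\xi_i)\|_c\le\mathbb E\|(\zeta_i)\|_c+u\log2N$.

*Proof.* Append the negatives of the $N$ rows to the matrix, and put
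$$\Phi(x)=u\log\sum_{p\le2N}\exp\Big(u^{-1}\sum_ic_{pi}x_i\Big).$$
Then $\|x\|_c\le\Phi(x)\le\|x\|_c+u\log2N$. Replacing the $\xi_i$ by the $\zeta_i$ one at a time, it suffices to show that $\mathbb E\phi(\xi)\le\mathbb E\phi(\zeta)$, where $\phi$ is $\Phi$ as a function of the $i$th coordinate with the others fixed.

Give the index $p$ a probability proportional to the $p$th exponential. Under this law, $u\phi''$ is the variance of $c_{pi}$ and $u^2\phi'''$ is its third central moment. Hence $|\phi'''|\le2\phi''/u$. So $g(s)=(\phi''(s)+\phi''(-s))/2$ is nonnegative and satisfies $|g'|\le2g/u$. This gives
$$\max_{[0,u]}g\le e^2\min_{[0,u]}g.$$
By symmetry and Taylor's formula,
$$\mathbb E\phi(\xi)=\phi(0)+\int_0^\infty g(s)\pi_\xi(s)\,ds,$$
and likewise for $\zeta$. The first hypothesis compares the integrals over $[u,\infty)$. The second, with the bound on $g$, compares those over $[0,u]$. ∎

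**Proof that $F\preceq G$ and IP$(G,w)$ imply IP$(F,w)$.** By Section 2 we may assume that $F$ and $G$ are symmetric and that $\alpha\ge1$. Letting $n\to\infty$ in the definition of $\preceq$ gives $\int_u^1v^{-\alpha}dv\le C\int_u^1v^{-\beta}dv$ for all $u\le1/2$. Thus $\beta\ge\alpha$.

Fix $\eta\in(0,1)$ and put $u=\eta/\log n$. Fix $\varepsilon\le1/4$. Below, $n$ is large depending on $\varepsilon$ and $\eta$, while *the constants may depend on $\eta$ but not on $\varepsilon$*.

By (7), $I_n^F(s)\le CI_n^G(s)$ for $u\le s\le1/2$. We claim that
$$\int_s^{2\varepsilon}T_n^F\le C\int_s^{2\varepsilon}T_n^G\qquad(u\le s\le\varepsilon).\tag{13}$$
Since $\beta\ge1$, there is $s_0=s_0(\varepsilon)\in(0,\varepsilon)$ with $I_n^G(s_0)\ge2I_n^G(2\varepsilon)$ for large $n$. For $s\le s_0$, the integral on the right of (13) is at least $I_n^G(s)/2$, and (13) follows. For $s\ge s_0$, use that $T_n^F\le2T_n^G$ on $[s_0,1]$ for large $n$.

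Let $\xi$ be the variable $\xi_1^\varepsilon$ for $F$, and let $\zeta$ be the variable $\xi_1^{8\varepsilon}$ for $G$. Since $T_n^G(8\varepsilon)/T_n^G(2\varepsilon)\to4^{-\beta}\le1/4$, we have for $s\le\varepsilon$
$$n\pi_\xi(s)\le\int_s^\varepsilon T_n^F,\qquad n\pi_\zeta(s)=\int_s^{8\varepsilon}\big(T_n^G(v)-T_n^G(8\varepsilon)\big)dv\ge\frac12\int_s^{2\varepsilon}T_n^G.$$
Also $\pi_\xi=0$ beyond $\varepsilon$. So (13) gives $\pi_\xi\le C\pi_\zeta$ on $[u,\infty)$. By (5), (7) and (13),
$$n\int_0^u\pi_\xi\le\int_0^uvT_n^F(v)\,dv+u\int_u^\varepsilon T_n^F\le Cu\int_u^{2\varepsilon}T_n^F\le Cun\,\pi_\zeta(u)\le Cn\int_0^u\pi_\zeta .$$

For $K\ge1$ we have $\pi_{K\zeta}\ge K\pi_\zeta$. Hence Lemma 7 applies to $\xi$ and $K\zeta$ for some $K$ independent of $\varepsilon$, and yields
$$R_n^F(\varepsilon)\le K\,R_n^G(8\varepsilon)+\eta\,\|w_n\|\frac{\log2n}{\log n}.$$
Let $n\to\infty$, then $\varepsilon\to0$, then $\eta\to0$, and apply Lemma 6. ∎

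## 4. Stable innovations

Let $G$ be the law of $L(1)$, so that $G\preceq\Pi_\alpha\preceq G$. Write $\Delta_iL=L(i/n)-L((i-1)/n)$ and
$$\Sigma_n(t)=\sum_iw_{n,\lfloor nt\rfloor-i}\,\Delta_iL=Y_{k_n}(\lfloor nt\rfloor/n).$$
Up to an additive constant, $\Delta_iL$ has the law of $n^{-1/\alpha}L(1)$. The symmetrization argument of Lemma 5 therefore shows that IP$(G,w)$ holds if and only if $(\Sigma_n)$ is equicontinuous.

**Proof of the assertions about (3).** For each $t$, $\Sigma_n(t)\to Y_k(t)$ in probability, because the integrands converge uniformly. So $(\Sigma_n)$ is equicontinuous if and only if $Y_k$ has a continuous version to which $\Sigma_n$ converges uniformly in probability. This is (3). Thus (3) is equivalent to IP$(G,w)$, and Section 3 completes the proof. ∎

**Proof of Theorem 1(a).** Necessity is part of the definition of IP. Suppose that $Y_k$ has a continuous version and let $w=\bar k$. By Section 3, it suffices to show that $(\Sigma_n)$ is equicontinuous.

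Write $L=\Lambda+\Gamma$, where $\Lambda$ is a centered Lévy process with bounded jumps and $\Gamma$ has finite variation. The convolution of $k$ with $\Gamma$ is continuous, and the part of $\Sigma_n$ driven by $\Gamma$ is equicontinuous. In particular $Z(t)=\int_0^tk(t-s)\,d\Lambda(s)$ has a continuous version, which we use.

We first show that $\mathbb E\|Z\|<\infty$. Let $\mathcal T\subset[0,1]$ be finite. Applying (9) to Riemann sums and passing to the $L^2$ limit gives
$$\operatorname{Var}\max_{\mathcal T}|Z|\le\|k\|^2\,\mathbb E\Lambda(1)^2.$$
So $\mathbb E\max_{\mathcal T}|Z|$ exceeds a median of $\|Z\|$ by at most a constant independent of $\mathcal T$. Monotone convergence gives $\mathbb E\|Z\|<\infty$. By dominated convergence, $\mathbb E\,\omega(Z,\delta)\to0$ as $\delta\to0$.

Let $\mathcal G_n=\sigma(\Delta_1\Lambda,\dots,\Delta_n\Lambda)$. For $g\in L^2[0,1]$,
$$\mathbb E\Big[\int g\,d\Lambda\,\Big|\,\mathcal G_n\Big]=\sum_i\Big(n\int_{(i-1)/n}^{i/n}g\Big)\Delta_i\Lambda.$$
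Indeed, this holds by exchangeability of increments when $g$ is the indicator of an interval with rational endpoints, and it extends by the $L^2$ isometry.

Therefore the part of $\Sigma_n(t)$ driven by $\Lambda$ equals $\mathbb E[Z(\lfloor nt\rfloor/n)\mid\mathcal G_n]$. By Jensen's inequality, its modulus of continuity at $\delta$ has mean at most $\mathbb E\,\omega(Z,\delta+1/n)$. This proves equicontinuity. ∎

## 5. Necessity of the tail condition

We construct kernels that see only a fraction $1/d$ of the innovations at any given time, and whose translates can match the signs of $m$ large innovations.

**Lemma 8.** For large $m$ and $M=4^m$, there are signs $s_0,\dots,s_{M-1}$ with the following property. For every $Q\subset\{1,\dots,M/2\}$ with $|Q|\le m$ and every $e\in\{\pm1\}^Q$, there is $t\in\{M/2,\dots,M\}$ with $s_{t-q}=e_q$ for all $q\in Q$.

*Proof.* It suffices to treat $|Q|=m$. Choose the signs at random. Each translate $t-Q$ meets at most $m^2$ translates, so at least $M/(2m^2)$ of them are pairwise disjoint. A given pair $(Q,e)$ therefore fails with probability at most $\exp(-2^m/(2m^2))$. There are at most $M^m=4^{m^2}$ pairs, so a union bound concludes. ∎

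Fix a smooth $\chi:\mathbb R\to[0,1]$ that is supported in $[0,1]$ and equals $1$ on $[1/4,3/4]$. For a power of two $d$ with $1\le d\le M$, put
$$f_{m,d}(x)=\sum_{q=0}^{M-1}s_q\,\chi(Mdx-qd).$$
Then $f_{m,d}\in C_0$, $\ \|f_{m,d}\|\le1$ and $\|f_{m,d}''\|\le C(Md)^2$.

Let $n$ be a power of two with $B=n/(Md)\ge4$, and let $z$ be the $n$th row of cell averages of $f_{m,d}$. For $0\le q<M$,
$$z_{qdB+r}=s_q\quad(B/4\le r<3B/4),\qquad z_{qdB+r}=0\quad(B\le r<dB).\tag{14}$$
We write $S_n[f]$ for the process built from the cell averages of $f$.

**Lemma 9.** Let $F$ be symmetric, let $m\ge m_0(F)$, and let $d,n,z$ be as above.

(a) $\mathbb E|\xi^1|_z\le C\big(1+I_n(1/m)/d\big)$, with $C$ independent of $m,d,n$.

(b) Suppose that $u\le1/2$, $\ I_n(u)/d\ge A\ge64$ and $T_n(u)/d\le m/4$. Then $\mathbb P(\|S_n[f_{m,d}]\|\ge A/8)\ge1/4$.

*Proof of (a).* Put $v=1/m$. We treat $\xi^1-\xi^v$ and $\xi^v$ separately.

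Cut $\{1,\dots,n\}$ into consecutive blocks of length $B$, and group the blocks into $d$ classes according to their position modulo $d$. By (14), for each $p$ the set $\{i:z_{p-i}\ne0\}$ meets at most two classes. Let $Z_c$ be the sum of $|\xi_i^1-\xi_i^v|$ over class $c$. By (7) and (11),
$$\mathbb EZ_c\le\frac{vT_n(v)+I_n(v)}d\le\frac{CI_n(v)}d,\qquad\sum_c\operatorname{Var}Z_c\le n\,\mathbb E(\xi_1^1)^2\le C.$$
Hence $\mathbb E|\xi^1-\xi^v|_z\le2\,\mathbb E\max_cZ_c\le C(1+I_n(v)/d)$.

Now let $U(p)=\sum_iz_{p-i}\xi_i^v$. Its summands are centered and bounded by $v$, and at most $n/d$ of the coefficients are nonzero. By (11) and (7), $\operatorname{Var}U(p)\le CvI_n(v)/d$. Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$\mathbb Ee^{\pm U(p)/v}\le\exp\big(\operatorname{Var}U(p)/v^2\big).$$
So for any $\mathcal P\subset\{0,\dots,n\}$,
$$\mathbb E\max_{\mathcal P}|U|\le v\log(2|\mathcal P|)+CI_n(v)/d.$$
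Take for $\mathcal P$ the multiples of $\max(1,n/(Md)^2)$. Then $|\mathcal P|\le M^4+1$, so $v\log(2|\mathcal P|)\le C$.

It remains to pass from $\mathcal P$ to all $p$. With $\Xi_i=\xi_1^v+\dots+\xi_i^v$, summation by parts gives
$$|U(p+1)-U(p)|=\Big|\sum_{i\le n}(z_{p+1-i}-2z_{p-i}+z_{p-1-i})\,\Xi_i\Big|\le\frac{C(Md)^2}n\max_i|\Xi_i|.$$
Thus $\max_p|U(p)|\le\max_{\mathcal P}|U|+C\max_i|\Xi_i|$. The last term has bounded mean by Doob's inequality.

*Proof of (b).* Let
$$\mathcal J=\{qdB-r:1\le q\le M/2,\ B/4\le r<3B/4\},\qquad\mathcal K=\{i\in\mathcal J:|X_i|>ua_n\}.$$
Then $|\mathcal J|=n/(4d)$ and $\mathbb E|\mathcal K|\le m/16$. So $\mathbb P(|\mathcal K|>m)\le1/16$. The probability that two elements of $\mathcal K$ share the same $q$ is at most $m^2/M\le1/16$.

Put $W=\sum_{i\in\mathcal K}\min(|X_i|/a_n,1)$. Then $\mathbb EW\ge I_n(u)/(4d)\ge A/4$ and $\operatorname{Var}W\le\mathbb EW$. So $\mathbb P(W<A/8)\le16/A\le1/4$.

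With probability at least $1/2$, none of these three bad events occurs. Condition on all the $|X_i|$ and on $(X_i)_{i\in\mathcal K}$. On the good event, Lemma 8 and (14) give $p=tdB$ with $z_{p-i}=\operatorname{sign}X_i$ for all $i\in\mathcal K$. These indices contribute at least $W$ to $S_n(p/n)$. The contribution of the other indices is conditionally symmetric, so it is nonnegative with probability at least $1/2$. ∎

**Lemma 10.** Let $F,G$ be symmetric with $F\not\preceq G$, and let $A\ge64$. There are $m,d,n$ as above, with $m$ arbitrarily large, such that $I_n^G(1/m)\le d$ and, under $F$,
$$\mathbb P(\|S_n[f_{m,d}]\|\ge A/8)\ge1/4.$$

*Proof.* There is a sequence of pairs $(n,u)$ with $n\to\infty$, $\ 1/\log n\le u\le1/2$ and $I_n^F(u)/I_n^G(u)\to\infty$. Since $I_n^G(1/2)$ is bounded away from $0$, we have $I_n^F(u)\to\infty$, and so $u\to0$.

Rounding $n$ up to a power of two changes the ratio by a bounded factor. By (7), we may also multiply $u$ by a factor tending to infinity so slowly that all these limits persist. We may thus assume that $u\log n\to\infty$.

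Let $d$ be the power of two with $A\le I_n^F(u)/d<2A$, and let $m=\lceil C_1A/u\rceil$. By (7), $T_n^F(u)/d\le m/4$ if the constant $C_1$ is large enough. We have $m\to\infty$ and $m=o(\log n)$. By (6), $d\le C/u\le M$ eventually, and then $Md\le16^m\le n/4$ eventually. So Lemma 9(b) applies.

Finally, (7) gives $I_n^G(1/m)\le C_AI_n^G(u)=o(d)$. ∎

**End of the proof of Theorem 2.** Suppose $F\not\preceq G$. By Lemma 5 we may take both laws symmetric. Apply Lemma 10 with $A=64l^2$ to obtain kernels $f_l$ and integers $n_1<n_2<\cdots$. Let row $n_l$ of $w$ consist of the cell averages of $f_l/l$, and let all other rows vanish. This is an array with $k=0$.

Under $G$, Lemma 9(a) and the bound
$$\|S_n\|\le|\xi^1|_{w_n}+\|w_n\|\,\Theta_n(1)\tag{15}$$
show that $\|S_n\|\to0$ in probability. Under $F$, $\mathbb P(\|S_{n_l}\|\ge8l)\ge1/4$. So IP$(G,w)$ holds and IP$(F,w)$ fails. ∎

**Proof of Theorem 1(b).** Let $\mathcal F$ be the family of kernels $f_{m,d}$ with $m\ge m_0(\Pi_\alpha)$ and $\int_{1/m}^1v^{-\alpha}dv\le d$. Each $f\in\mathcal F$ is smooth, so $Y_f(t)=\int_0^tf'(t-s)L(s)\,ds$ is continuous.

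We claim that $\{\|Y_f\|:f\in\mathcal F\}$ is bounded in probability. Let $L^\circ$ be the symmetric stable process attached to $\Pi_\alpha$. With $L^\circ$ in place of $L$, the claim follows from Lemma 9(a) for $\Pi_\alpha$, (15) and Theorem 1(a), on letting $n\to\infty$ through powers of two.

For an independent copy $L'$ of $L$, the process $L-L'$ has the law of $2^{1/\alpha}L^\circ$. The variables $Y_f(t)$, with $\|f\|\le1$ and $t\le1$, are bounded in probability, since their characteristic functions are equicontinuous at $0$. So (10) proves the claim for $L$.

Choose $0<c_l\le2^{-l}$ such that $\mathbb P(c_l\|Y_f\|>2^{-l})\le2^{-l}$ for all $f\in\mathcal F$. Since $\tilde F\not\preceq\Pi_\alpha$, Lemma 10 with $A=64l/c_l$ gives $f_l\in\mathcal F$ and $n_l\to\infty$ such that
$$\mathbb P\big(c_l\|\tilde S_{n_l}[f_l]\|\ge8l\big)\ge1/4,$$
where $\tilde S_n$ has innovation law $\tilde F$.

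For a sign sequence $\sigma$, put $k^\sigma=\sum_l\sigma_lc_lf_l\in C_0$. By the Borel–Cantelli lemma, $\sum_l\sigma_lc_lY_{f_l}$ converges uniformly almost surely. Its sum is a continuous version of $Y_{k^\sigma}$.

Now choose $\sigma$ at random, independently of the innovations. By the triangle inequality, at least one of the two values of $\sigma_l$ gives $\|\tilde S_{n_l}[k^\sigma]\|\ge c_l\|\tilde S_{n_l}[f_l]\|$. Hence
$$\mathbb E_\sigma\,\mathbb P\big(\|\tilde S_{n_l}[k^\sigma]\|\ge8l\big)\ge1/8 .$$
By the reverse Fatou lemma, for some $\sigma$ these probabilities have limit superior at least $1/8$. For that $\sigma$, the sequence $\|\tilde S_n[k^\sigma]\|$ is not bounded in probability, and so neither is $\|S_n[k^\sigma]\|$. ∎

## 6. Proof of Theorem 3

The case $\alpha<1$ was settled in Section 2. If $F\in\mathcal D_\alpha$ and $\beta>\alpha$, then $F\preceq\Pi_\beta$ by (6). So sufficiency follows from Theorem 2.

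Conversely, suppose that IP$(\Pi_\beta,w)$ fails for every $\beta\in(\alpha,2)$. Let $\tau_i$ be i.i.d. with $\mathbb P(\tau_i>t)=1/t$ for $t\ge1$, independent of the signs $\sigma_i$. The variables $\sigma_i\tau_i^{1/\beta}$ have law $\Pi_\beta$. Write $R_n^\beta$ for $R_n^{\Pi_\beta}$.

For $\alpha<\gamma<\beta$ and $\varepsilon\le1$, the contraction principle gives
$$R_n^\gamma(\varepsilon)\le\varepsilon^{1-\gamma/\beta}R_n^\beta(1).$$
Since (12) fails for $\Pi_\gamma$, we get $\limsup_nR_n^\beta(1)=\infty$ for every $\beta\in(\alpha,2)$.

Take $\beta_l\in(\alpha,2)$ decreasing to $\alpha$. Choose $1=n_0<n_1<\cdots$ inductively so that
$$R_{n_l}^{\beta_l}(1)\ge l,\qquad\sqrt{n_l\log2n_l}\;(n_{l-1}/n_l)^{1/\beta_l}\le1.$$
Define $a(1)=1$ and $a(t)=a(n_{l-1})(t/n_{l-1})^{1/\beta_l}$ on $[n_{l-1},n_l]$. This function is continuous, increasing and regularly varying of index $1/\alpha$. So the law $F$ of $\sigma_ia(\tau_i)$ lies in $\mathcal D_\alpha$, and $a_n=a(n)$.

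Let $n=n_l$. The variables $\xi_i^1$ for $F$ and for $\Pi_{\beta_l}$ coincide when $\tau_i\ge n_{l-1}$. Otherwise both have sign $\sigma_i$ and modulus at most $(n_{l-1}/n_l)^{1/\beta_l}$. By (8), $R_{n_l}^F(1)\ge l-C$.

Finally, $R_n^F(\varepsilon)\ge R_n^F(1)-\|w_n\|T_n^F(\varepsilon)$ for $\varepsilon\le1$. So (12) fails for $F$. ∎

## 7. The explicit criterion and two corollaries

For a row $z$, define $N_z(\rho)$ in the same way as $N_n(\rho)$.

**Lemma 11.** Let $F$ be symmetric with $T_n(v)\le C_0v^{-\beta}$ on $(0,1]$, where $1\le\beta<2$. For every row $z$, every $\varepsilon\le1$ and every $\delta>0$,
$$\mathbb E|\xi^\varepsilon|_z\le C\|z\|N_z(\delta)\,\varepsilon^{1-\beta/2}+C\int_0^\delta\psi_\beta(e+\log N_z(\rho))\,d\rho .$$
The first term may be omitted if $\|z\|\le\delta$.

*Proof.* First let $y$ be a row with $\|y\|\le1$ that is constant on each of $N$ intervals. Put $x=e+\log N$. For $l\ge0$, let $\nu_l$ be the number of indices $i$ with $2^{-l-1}<|\xi_i^\varepsilon|\le2^{-l}$. Then $\mathbb E\nu_l\le C2^{l\beta}$.

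As $p$ varies, each $y_{p-i}$ changes value at most $N$ times. So the vector of coefficients of these $\nu_l$ indices takes at most $N\nu_l+1$ values. By (8), given the moduli $|\xi_i^\varepsilon|$, their mean contribution to $|\xi^\varepsilon|_y$ is at most
$$2^{-l}\min\Big(\nu_l,\sqrt{2\nu_l\log(2N\nu_l+2)}\Big).$$
The Cauchy–Schwarz and Jensen inequalities now give
$$\mathbb E|\xi^\varepsilon|_y\le C\sum_{l\ge0}\min\Big(2^{l(\beta-1)},\,2^{-l(1-\beta/2)}\sqrt{x+l}\Big)\le C\psi_\beta(x).\tag{16}$$
For the last step, use the first entry of the minimum when $2^{l\beta}\le x$ and the second otherwise.

For general $z$, put $\rho_j=2^{-j}\delta$. Choose $z^{(j)}$ constant on each of $N_z(\rho_j)$ intervals, with $\|z-z^{(j)}\|\le\rho_j$ and $\|z^{(j)}\|\le\|z\|$. If $\|z\|\le\delta$, take $z^{(0)}=0$.

Doob's inequality bounds $\mathbb E|\xi^\varepsilon|_{z^{(0)}}$ by the first term. For $j\ge1$, the row $z^{(j)}-z^{(j-1)}$ has norm at most $3\rho_j$ and at most $2N_z(\rho_j)$ steps. Summing (16) over $j$ gives the second term. ∎

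**Proof of Theorem 4.** For any array, $N_n(\delta)$ is bounded in $n$ for fixed $\delta$. So (4) and Lemma 11 give (12) for $\Pi_\beta$. Theorems 2 and 3 then give the main assertion.

In case (i), $\log N_n(\rho)\le C\rho^{-1/\theta}$. Thus (4) holds for any $\beta\in(\alpha,2)$ with $1-1/\beta<\theta$.

In case (ii), a greedy partition gives $N_n(\rho)\le1+C\rho^{-r}$.

In case (iii), put $\mu_h(j)=h^{-1}\sum_{0\le i<h}w_{n,j-i}$. Hölder's inequality and (1) give $\|\mu_h-\mu_{2h}\|\le C(h/n)^{\varepsilon/r}$. Summing, $\|w_n-\mu_h\|\le C(h/n)^{\varepsilon/r}$ for powers of two $h\le n$. Hence
$$|w_{n,j}-w_{n,j'}|\le C(h/n)^{\varepsilon/r}+C|j-j'|/h.$$
Taking $h\asymp\sqrt{n|j-j'|}$ gives a uniform Hölder bound. So (i) holds for every $\theta$.

For sharpness, let $\alpha>1$ and $0<\theta<1-1/\alpha$. Apply Lemma 9(b) to $\Pi_\alpha$ with $d=1$ and $u=(4/m)^{1/\alpha}$. For large $m$ and suitable $n$, it gives $\|S_n[f_{m,1}]\|\ge cm^{1-1/\alpha}$ with probability at least $1/4$. Put
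$$k^\sigma=\sum_{l\ge l_0}\sigma_l2^{-l\theta}f_{2^l,1}.$$
For every $\sigma$,
$$\omega(k^\sigma,\delta)\le\sum_l2^{-l\theta}\min\big(2,C4^{2^l}\delta\big)\le C\big(\log(e/\delta)\big)^{-\theta},$$
and the cell averages inherit this modulus. The random-sign argument at the end of Section 5 gives a $\sigma$ for which $\|S_n[k^\sigma]\|$ is not bounded in probability. ∎

The first corollary extends the convergence statement of [1, Corollary 1.2].

**Corollary 12.** Suppose $\max_j|w_{n,j}-k(j/n)|\to0$, where $k$ is continuous and $k(0)$ is arbitrary. If IP holds for $F$ and the array $(w_{n,j}-k(0))_{0\le j<n}$, then $S_n\Rightarrow Y_k$ in the Skorokhod $J_1$ topology.

*Proof.* We have $S_n=k(0)L_n+S_n^0$, where $S_n^0$ is built from the shifted array. The pair $(L_n,S_n^0)$ is tight, and its finite-dimensional laws converge by the proof of Lemma 5. Addition is $J_1$-continuous at pairs in which one function is continuous. ∎

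The second corollary weakens the hypothesis $\sum_j|\kappa_j|^r<\infty$ of [1, Theorem 1.3].

**Corollary 13.** Define $S_n$ with $w_{n,j}=\kappa_j$, where $\kappa_j\to0$. If $\alpha\ge1$, assume that the decreasing rearrangement of $(|\kappa_j|)$ is $O((\log j)^{-\theta})$ for some $\theta>1-1/\alpha$. Let $(t_i,x_i)$ be the times and sizes of the jumps of $L$ in $[0,1]$. Then, as point processes on $[0,1]\times(\mathbb R\setminus\{0\})$,
$$\sum_{p\le n}\delta_{(p/n,\,S_n(p/n))}\Rightarrow\sum_i\sum_{j\ge0}\delta_{(t_i,\,\kappa_jx_i)}.$$

*Proof.* For the filter truncated at lag $J$, this is the point process theorem of Davis and Resnick [12] for finite moving averages, since $b_n/a_n\to0$ and the first $J$ values are negligible. As $J\to\infty$, the limits increase to the stated one, which has finitely many points in $\{|x|>\eta\}$ for each $\eta>0$. Test functions are uniformly continuous. So it suffices to show that the process with weights $z_j=\kappa_j1_{\{j>J\}}$ tends to $0$ uniformly in probability, as $n\to\infty$ and then $J\to\infty$.

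Its norm is at most $|\xi^1-\mathbb E\xi^1|_z+\|z\|\Theta_n(1)$, and $\|z\|\to0$. By symmetrization, the first term has mean at most $2\,\mathbb E|(\sigma_i\xi_i^1)|_z$. For $\alpha<1$ this is at most $C\|z\|$.

For $\alpha\ge1$, we have $N_z(\rho)\le1+2\#\{j:|\kappa_j|>\rho/2\}$, so $\log N_z(\rho)\le C\rho^{-1/\theta}$. Choose $\beta\in(\alpha,2)$ with $1-1/\beta<\theta$. By (6), Lemma 11 applies to the law of $\sigma_1X_1$. With $\delta=\sup_{j>J}|\kappa_j|$, its bound tends to $0$ as $J\to\infty$. ∎
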